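\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\AAA}{\mathbb A}
\newcommand{\OO}{\mathcal O}\newcommand{\EE}{\mathbb E}
\newcommand{\hD}{\widehat\Delta}\newcommand{\hc}{\widehat c}\newcommand{\ov}{\overline}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\zeros}{div}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coker}{Coker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

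\title{Arithmetic Bogomolov--Gieseker inequality without arithmetic ampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an arithmetic variety of relative dimension $n\ge2$, and $\ov H$ a relatively ample Hermitian line bundle with positive curvature. Nothing is assumed about the signs of heights. For a Hermitian vector bundle $\ov E$ of rank $r$ with semistable generic fiber, we prove
\[
\Bigl\{\hc_2(\ov E)-\frac{r-1}{2r}\hc_1(\ov E)^2\Bigr\}\cdot\hc_1(\ov H)^{n-1}
\ \ge\ b\,\Bigl\{c_2(E_\infty)-\frac{r-1}{2r}c_1(E_\infty)^2\Bigr\}\cdot H_\infty^{n-2},
\]
where $b$ is explicit and is at least the sum of the $n-1$ smallest successive minima of $\ov H$. If birational modifications of $X$ are allowed, the best constant is at most the infimum of the heights of subvarieties of codimension two. It equals this infimum if $n=2$, if the successive minima satisfy a simple inequality, and for the Fubini--Study metric on $\PP^n_\ZZ$. For every $n\ge3$, we show that it can be strictly smaller.
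\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

By an arithmetic variety we mean an integral scheme $X$, projective and flat over $\ZZ$, such that $X_\QQ$ is smooth. We write $n=\dim X_\QQ$ and $X_\infty=X\otimes_\ZZ\CC$. A \emph{polarization} of $X$ is a Hermitian line bundle $\ov H$ such that $H$ is relatively ample and $\omega=c_1(\ov H)$ is a K\"ahler form. For a Hermitian vector bundle $\ov E=(E,h)$ of rank $r$, put
\begin{align*}
\hD(\ov E)&=\Bigl\{\hc_2(\ov E)-\frac{r-1}{2r}\hc_1(\ov E)^2\Bigr\}\cdot\hc_1(\ov H)^{n-1},\\
\Delta(E)&=\Bigl\{c_2(E_\infty)-\frac{r-1}{2r}c_1(E_\infty)^2\Bigr\}\cdot H_\infty^{n-2}.
\end{align*}
We call $E$ \emph{semistable} if it is slope semistable for $H$ on every component of $X_\infty$.

Moriwaki proved that $\hD(\ov E)\ge0$ for semistable $E$, first for $n=1$ \cite{Mo1}, and then for all $n$ when $\ov H$ is arithmetically ample, that is, when every horizontal subvariety has positive height \cite{Mo2}. Gao \cite{Ga} and S.~Zhang \cite{Zh2} have recently extended the inequality to adelic metrics and nef polarizations. For $n\ge2$, all these results require that no algebraic point has negative height. Some condition is needed, because multiplying the norm of $H$ by $e^{-a}$ adds $(n-1)a\Delta(E)$ to $\hD(\ov E)$. The problem that does not depend on this scaling is to find, for an arbitrary polarization, the best lower bound for $\hD(\ov E)$ by a multiple of $\Delta(E)$.

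For a $j$-dimensional subvariety $Z$ of $X_\QQ$, with closure $\ov Z$ in $X$, we set
\[
\deg Z=\int_{Z_\infty}\omega^j,\qquad \hgt(Z)=\frac{\hc_1(\ov H|_{\ov Z})^{j+1}}{\deg Z}.
\]
For $0\le j\le n$, we define
\[
\lambda_j=\inf_{\dim Z=j}\hgt(Z),\qquad e_j=\sup_{\dim W<j}\ \inf_{x\notin W}\hgt(x).
\]
Here $W$ runs over closed subsets of $X_\QQ$ (so $W=\emptyset$ if $j=0$), and $x$ over closed points. The real numbers $e_0\le\dots\le e_n$ are the successive minima of \cite{Zh1}, in increasing order, and $\lambda_0=e_0$.

It is natural to admit also bundles on a \emph{modification} of $X$, by which we mean a birational morphism $\mu:X'\to X$ of arithmetic varieties. For these, $\hD$, $\Delta$ and semistability are taken with respect to $\mu^*\ov H$. The numbers $\lambda_j$ and $e_j$ always refer to $X$.

\begin{main}
Let $X$ be an arithmetic variety with $n\ge2$, and $\ov H$ any polarization of $X$. Put
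\[
b=\min_{0\le j\le n-2}\Bigl\{\lambda_j+\sum_{i=j+2}^{n-1}e_i\Bigr\}.
\]
Then every semistable Hermitian vector bundle $\ov E$ on $X$, or on a modification of $X$, satisfies
\[
\hD(\ov E)\ge b\,\Delta(E).
\]
If equality holds for a bundle on $X$, then its metric is weakly Einstein--Hermitian.
\end{main}

\begin{corA}
In the same situation,
\[
\hD(\ov E)\ge(e_0+e_1+\dots+e_{n-2})\,\Delta(E).
\]
If $e_0<e_n$ and equality holds for a bundle on $X$, then $(E_\infty,h)$ is projectively flat.
\end{corA}

Thus $\hD(\ov E)\ge0$ as soon as $e_0+\dots+e_{n-2}\ge0$. This allows subvarieties of codimension three on which all points have negative height. After rescaling the metric, the earlier results give the constant $(n-1)e_0$. For $n=2$ this equals $b$, and then the new points are the case of equality and the optimality proved below.

Let $\beta$ be the largest number such that $\hD(\ov E)\ge\beta\Delta(E)$ for all semistable $\ov E$ on all modifications of $X$. Put $e^*=(e_0+\dots+e_{n-3})+e_{n-1}$.

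\begin{thmB}
\textup{(1)} We have $\min\{\lambda_{n-2},e^*\}\le b\le\beta\le\lambda_{n-2}$. In particular, Main Theorem is optimal whenever $\lambda_{n-2}\le e^*$. If $e^*\ge0$, then $\beta\ge0$ if and only if no subvariety of codimension two has negative height.

\textup{(2)} If $n=2$, then $\beta=e_0$. If moreover $X$ is regular, this constant is optimal already for bundles on $X$. So in this case $\hD(\ov E)\ge0$ holds for all semistable $\ov E$ on $X$ if and only if $e_0\ge0$.
\end{thmB}

The basic example can be settled in every dimension. Here $e_0=0$, so the earlier results give the constant $0$.

\begin{thmC}
For $\PP^n_\ZZ$ with $n\ge2$, and $\OO(1)$ with the Fubini--Study metric,
\[
\beta=\lambda_{n-2}=\sigma_{n-2}:=\frac12\sum_{k=1}^{n-2}\Bigl(1+\frac12+\dots+\frac1k\Bigr).
\]
This constant is optimal already for bundles of rank $n$ on $\PP^n_\ZZ$.
\end{thmC}

This is the counterpart for vector bundles of the lower bound of Bost, Gillet and Soul\'e for heights of effective cycles \cite[Theorem 5.2.3]{BGS}. In view of Theorems B and C, one would like to have $\beta=\lambda_{n-2}$ always. This is false.

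\begin{thmD}
For every $n\ge3$, there are a polarization $(\OO(1),\|\cdot\|)$ of $\PP^n_\ZZ$ with $\lambda_{n-2}>0$ and a semistable Hermitian vector bundle $\ov E$ on $\PP^n_\ZZ$ with $\hD(\ov E)<0$. The difference $\lambda_{n-2}-\beta$ can be made arbitrarily large.
\end{thmD}

For $n\ge3$, we do not know a formula for $\beta$ that is valid for all polarizations.

Let us describe the proof of Main Theorem. As in \cite{Mo2}, we cut $X$ by the divisor $Y$ of a section $s$ of $H^m$ and use induction. For $a<e_0$ we can make $\frac1m\log\|s\|$ close to $-a$ in $L^1$, and then the cut contributes about $a\Delta(E)$. The gain comes from the fact that $Y$ has larger minima than $X$. The points of small height lie on finitely many subvarieties $\Gamma$, and the components of $Y\cap\Gamma$ have average height about $\hgt(\Gamma)-a$. To continue we need this for each component, so we make all the $Y\cap\Gamma$ irreducible over the ground field.

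Irreducibility of divisors of small sections was studied by Charles \cite{Ch}, and their equidistribution by Wilms \cite{Wi} and by Qu and Yin \cite{QY}. Two devices that we use appear in \cite{Zh2}: equidistributed sections replace the heat flow of \cite{Mo2}, and roots of unity move a section into a given Zariski open set. We need all these properties at once, on several singular subvarieties and after an extension of the ground field, so we give a direct construction.

In \S1 and \S2 we prepare the formulas and the section $s$. Main Theorem and Corollary A are proved in \S3. Theorems B, C and D are proved in \S4, \S5 and \S6 respectively.

\section{Discriminant and change of metrics}

Metrics are smooth and invariant under complex conjugation, unless stated otherwise. We normalize $d^c$ by $dd^c\log|z|=\delta_0$. For a real function $u$, we denote by $\ov H(u)$ the bundle $H$ with its norm multiplied by $e^{-u}$. Its Chern form is $\omega_u=\omega+dd^cu$. We usually omit $\mu^*$, and we write $\hD(\ov E;\ov H)$ when the polarization varies. For arithmetic Chern classes, heights and the projection formula, see \cite{GS1,GS2,BGS}.

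Let $\delta(\ov E)$ be the Chern form $c_2(\ov E)-\frac{r-1}{2r}c_1(\ov E)^2$. Then
\begin{equation}\label{varH}
\hD(\ov E;\ov H(u))-\hD(\ov E;\ov H)=\int u\,\delta(\ov E)\sum_{i=0}^{n-2}\omega_u^i\,\omega^{n-2-i}.
\end{equation}
If $Z$ has codimension two, the same formula holds for $\deg Z\cdot\hgt(Z)$, with $\delta(\ov E)$ replaced by the current of integration over $Z_\infty$.

The dependence on $h$ is given by Donaldson's functional \cite{Do}. Let $\Theta(h)$ be $\frac{\sqrt{-1}}{2\pi}$ times the curvature of $h$. For a self-adjoint endomorphism $v$ with trace free part $v^\circ$,
\begin{equation}\label{varE}
\hD(E,he^v)-\hD(E,h)=\int\widetilde\delta(he^v,h)\,\omega^{n-1},\qquad
\widetilde\delta(he^v,h)=\frac12\int_0^1\tr\bigl(v^\circ\Theta(he^{tv})\bigr)\,dt.
\end{equation}
Integration by parts (cf.\ \cite[\S5]{Si}) turns this into
\begin{equation}\label{varE2}
\hD(E,he^v)-\hD(E,h)=\frac12\int\tr\bigl(v^\circ\Theta(h)\bigr)\omega^{n-1}+O\Bigl(\int|\bar\partial v|^2\omega^n\Bigr),
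\end{equation}
with a constant depending only on $n$, $r$ and $\sup|v|$. On a modification, the last integral is taken over the set where $\mu$ is an isomorphism.

\begin{lemma}\label{filt}
Suppose that $E$ has a filtration by subbundles whose successive quotients $Q_1,\dots,Q_l$ have degree zero on each component of $X'_\infty$. Then, for any metrics on the $Q_i$,
\[
\inf_h\hD(E,h)\le\hD(\ov Q_1\oplus\dots\oplus\ov Q_l).
\]
\end{lemma}

\begin{proof}
We number the quotients so that $Q_1$ is a subbundle. Split the filtration smoothly, multiply the norm of $Q_i$ by $\epsilon^{l-i}$, and give $E$ the orthogonal sum metric $h_\epsilon$. By \eqref{varE} and the assumption on degrees, the scaling does not change $\hD(\bigoplus\ov Q_i)$. For an exact sequence with induced metrics, the Bott--Chern form of $c_1$ vanishes, and that of $\mathrm{ch}_2$ is a constant multiple of $\tr(A\wedge A^*)$, where $A$ is the second fundamental form \cite{Do}. For $h_\epsilon$, all the second fundamental forms of the filtration have norm $O(\epsilon)$. Hence $\hD(E,h_\epsilon)\to\hD(\bigoplus\ov Q_i)$ as $\epsilon\to0$.
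\end{proof}

We use two theorems of Zhang. The first is the inequality of successive minima \cite[Theorem 5.2]{Zh1}, which says that $\hgt(Z)$ is at least the sum of the minima of $\ov H|_{\ov Z}$. Since minima do not decrease under restriction, it gives
\begin{equation}\label{zhang}
\lambda_j\ge e_0+\dots+e_j.
\end{equation}
In particular, $\ov H$ is arithmetically ample if $e_0>0$. The second \cite[Corollary 4.8]{Zh1} says that in this case $H^0(X,H^m)$ has, for large $m$, a $\ZZ$-basis of sections of supremum norm less than $1$.

Finally, replacing $X$ and $X'$ by their normalizations changes none of our numbers. After this, they are schemes over the ring of integers $O_K$ of a number field $K$, with geometrically connected generic fibers. A base change to $O_{K'}$ multiplies $\hD$ and $\Delta$ by $[K':K]$, and every component of $Z_{K'}$ has the same height as $Z$.

\section{Irreducible and equidistributed section}

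We begin with three lemmas.

\begin{lemma}\label{roots}
Let $N$ be a positive integer, $\Sigma$ a closed subset of $\AAA^l_{O_K[1/N]}$ of codimension at least two, and $g\in K[z_1,\dots,z_l]$ a non-zero polynomial. There is a tuple $\zeta$ of roots of unity of orders prime to $N$ such that $g(\zeta)\ne0$ and the closure of $\zeta$ does not meet $\Sigma$.
\end{lemma}

\begin{proof}
If $l=0$, then $\Sigma$ is empty. Let $l\ge1$, and let $\Sigma'\subset\AAA^{l-1}_{O_K[1/N]}$ be the set of points over which $\Sigma$ contains the whole fiber. It is closed and of codimension at least two. Since $\dim\Sigma_K\le l-2$, some non-zero $f\in K[z_1,\dots,z_{l-1}]$ vanishes on $\Sigma_K$. By induction, choose $\zeta'=(\zeta_1,\dots,\zeta_{l-1})$ whose closure avoids $\Sigma'$, with $f(\zeta')\ne0$ and $g(\zeta',z_l)\not\equiv0$.

The part of $\Sigma$ over the closure of $\zeta'$ has empty generic fiber and finite closed fibers. So it is a finite set of closed points. A root of unity of prime order $\ell$ keeps its order in every characteristic other than $\ell$. Therefore any $\zeta_l$ of sufficiently large prime order has the required properties.
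\end{proof}

\begin{lemma}\label{psh}
Let $M$ be a compact complex manifold with a volume form $dV$, let $\theta$ be a closed real $(1,1)$-form, and let $\epsilon>0$. There are a finite set $S\subset M$ and $\eta>0$ such that $\int|u|\,dV<\epsilon$ for every $\theta$-plurisubharmonic function $u\le0$ with $u\ge-\eta$ on $S$.
\end{lemma}

\begin{proof}
Otherwise, take increasing finite sets $S_i$ with dense union, and such functions $u_i$ with $u_i\ge-1/i$ on $S_i$ and $\int|u_i|\,dV\ge\epsilon$. A subsequence converges in $L^1$ to a $\theta$-plurisubharmonic function $u\le0$, and $u\ge\limsup u_i$ at every point. Thus $u$ vanishes on a dense set. By upper semicontinuity $u=0$, which is absurd.
\end{proof}

\begin{lemma}\label{peak}
For a finite set $S\subset X_\infty$, there is $c>0$ such that, for all large $m$, some $\tilde s\in H^0(X,H^m)\otimes\RR$ has $\|\tilde s\|_{\sup}\le1/2$ and $\|\tilde s\|\ge c$ on $S$.
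\end{lemma}

\begin{proof}
The Bergman function of $H_\infty^m$, divided by $m^n$, converges uniformly to a positive constant \cite{Ti,Bo}. So for large $m$ and $x\in S$, there is a complex section of supremum norm at most $1$ whose norm at $x$ is at least $1/2$. Its real or its imaginary part is a real section $s_x$ with $\|s_x\|_{\sup}\le1$ and $\|s_x(x)\|\ge1/4$.

For $y\in S$, the set of $t\in[0,1]^S$ with $\|\sum t_xs_x(y)\|<\eta$ has measure at most $8\eta$, as one sees by integrating first in $t_y$. Take $\eta=1/(9\#S)$, choose $t$ outside all these sets, and put $\tilde s=(2\#S)^{-1}\sum t_xs_x$.
\end{proof}

\begin{theorem}\label{section}
Let $X$ be an arithmetic variety over $O_K$ with $X_K$ geometrically connected and $n\ge2$, and let $\ov H$ be a polarization with $e_0>0$. Fix a modification $X'$, a volume form $dV$ on $X'_\infty$, geometrically integral subvarieties $\Gamma_1,\dots,\Gamma_k$ of $X_K$ of positive dimension, and $\epsilon>0$. Then there are arbitrarily large $m$ with the following property. Every non-empty Zariski open set $U\subset H^0(X_{\ov K},H^m)$ contains a section $s\in H^0(X_{O_{K'}},H^m)$, for some finite extension $K'/K$, such that after base change to $O_{K'}$:
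\begin{enumerate}
\item[(a)] $s$ does not vanish identically on any component of a closed fiber of $X'$ or of $\ov\Gamma_i$.
\item[(b)] $\zeros(s)\cap\Gamma_i$ is irreducible over $K'$ for every $i$.
\item[(c)] For every $\tau:K'\to\CC$, the function $u=\frac1m\log\|s\|$ satisfies
\[
\int_{X'_\tau}|u|\,dV<\epsilon,\qquad\int_{\Gamma_{i,\tau}}|u|\,\omega^{\dim\Gamma_i}<\epsilon.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: choices independent of $m$.} By Bertini's theorem, $\Gamma_i$ contains a geometrically integral curve $C_i$ which is its scheme theoretic intersection with $\dim\Gamma_i-1$ very ample divisors. Enlarging $K$, we may assume that $C_i$ has a smooth rational point $P_i$.

Call a prime of $O_K$ good if the fibers of $X$, $X'$, all $\ov\Gamma_i$ and all $\ov C_i$ over it are geometrically integral. Almost all primes are good. Choose distinct good primes $\mathfrak p_i$ such that the fiber $\ov C_{i,\mathfrak p_i}$ is smooth at the reduction $z_i$ of $P_i$. Let $N$ be a positive integer divisible by the $\mathfrak p_i$ and by all primes that are not good.

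On each component of each fiber of $X'$ and of the $\ov\Gamma_i$ over a prime dividing $N$, pick a closed point whose image in $X$ is none of $z_1,\dots,z_k$. This is possible because the $\mathfrak p_i$ are good. Let $T\subset X$ be the finite set of these images.

Apply Lemma \ref{psh} to $X'_\infty$ and to resolutions of the $\Gamma_{i,\infty}$, with the pull-backs of $\omega$. We obtain a finite set $S\subset X_\infty$ and $\eta>0$ such that (c) holds whenever $u\le0$ everywhere and $u\ge-\eta$ over $S$.

\emph{Step 2: congruence conditions.} Let $m$ be large and sufficiently divisible. Line bundles of degree zero on $\ov C_{i,\mathfrak p_i}$ form a finite group. Hence $H^m$ has a section on this curve which vanishes exactly at $z_i$. By Serre's vanishing theorem, there is $s_0\in H^0(X,H^m)$ such that
\begin{enumerate}
\item[(i)] $s_0$ vanishes at no point of $T$, and its zero set on $\ov C_{i,\mathfrak p_i}$ is $\{z_i\}$.
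\end{enumerate}
We can also arrange that
\begin{enumerate}
\item[(ii)] $s_0(P_i)$ has valuation exactly one at $\mathfrak p_i$.
\end{enumerate}
Indeed, if (ii) fails for $i$, we add $\alpha s'$, where $s'(z_i)\ne0$ and $\alpha\in O_K$ has valuation one at $\mathfrak p_i$ and at least two at the other primes dividing $N$. Both conditions depend only on $s_0$ modulo $N^2$.

\emph{Step 3: perturbation.} Choose $m_0$, independent of $m$, such that $H^0(X,H^{m_0})$ has a basis of sections of norm less than $1$ and generates $H^0(X,H^{m_0j})$ for all $j\ge1$. We may assume $m_0\mid m$. As in \cite[Theorem 5.3]{Mo2}, the monomials in this basis give generators $s_1,\dots,s_l$ of $H^0(X,H^m)$ over $\ZZ$ with $\|s_j\|_{\sup}\le\rho^m$. Here $\rho<1$ is fixed and $l$ grows polynomially in $m$.

Take $\tilde s$ as in Lemma \ref{peak}. Changing $s_0$ modulo $N^2$, we may assume $\|s_0-\tilde s\|_{\sup}\le N^2l\rho^m$. Consider
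\[
s=s_0+N^2(\zeta_1s_1+\dots+\zeta_ls_l).
\]
Let $\Sigma\subset\AAA^l_{O_K[1/N]}$ be the set of $\zeta$ for which $s$ vanishes on the whole corresponding fiber of $X$ or of some $\ov\Gamma_i$. It is closed, by flatness. In each fiber of $\AAA^l$ it is a finite union of affine subspaces of codimension at least two, since $H^m$ is very ample. By Lemma \ref{roots}, we can choose roots of unity $\zeta_j$ of orders prime to $N$ such that $s\in U$ and the closure of $\zeta$ avoids $\Sigma$. Put $K'=K(\zeta_1,\dots,\zeta_l)$.

The primes dividing $N$ are unramified in $K'$, so $s$ satisfies (i) and (ii) at the primes above them. Property (a) follows from (i) at these primes, and from the choice of $\zeta$ at all others. At every embedding of $K'$ we have $\|s-\tilde s\|_{\sup}\le2N^2l\rho^m$, which tends to zero. So for large $m$, we have $u\le0$ everywhere and $u\ge\frac1m\log(c/2)\ge-\eta$ over $S$. This gives (c).

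\emph{Step 4: irreducibility.} We use Eisenstein's argument. Localize $O_{K'}$ at a prime above $\mathfrak p_i$. The zero scheme of $s$ on $\ov C_i$ is then proper over a discrete valuation ring, and its closed fiber has the single point $z_i$. So it is the spectrum of $\OO_{\ov C_i,z_i}/(s)$. The ring $\OO_{\ov C_i,z_i}$ is regular of dimension two, and by (ii), $s$ is not in the square of its maximal ideal. Hence the quotient is a discrete valuation ring. Therefore $\zeros(s)\cap C_i$ is a single reduced point $w$ over $K'$.

It follows that $s$ and the equations of $C_i$ form a regular system of parameters of $\Gamma_i$ at $w$. So only one component of $\zeros(s)\cap\Gamma_i$ passes through $w$. On the other hand, every component has dimension $\dim\Gamma_i-1$, and so it meets $C_i$ by ampleness. This proves (b).
\end{proof}

\section{Proof of Main Theorem}

The following form of the inequality is suited to induction. For $n=1$, its conclusion is to be read as $\hD(\ov E)\ge0$.

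\begin{proposition}\label{ind}
Let $a_0,\dots,a_{n-2}$ be real numbers. Suppose that, for each $0\le j\le n-2$, there is a closed set $W_j\subset X_\QQ$ of dimension at most $j$ such that
\begin{enumerate}
\item $\inf_{x\notin W_j}\hgt(x)>a_j$;
\item $\hgt(\Gamma)>a_0+\dots+a_j$ for every $j$-dimensional component $\Gamma$ of $W_j$.
\end{enumerate}
Then $\hD(\ov E)\ge(a_0+\dots+a_{n-2})\Delta(E)$ for every semistable $\ov E$ on a modification $X'$.
\end{proposition}

\begin{proof}
For $n=1$, this is the theorem of \cite{Mo1}. Let $n\ge2$. By \S1, we may assume that $X$ is defined over $O_K$, and that $X_K$ and all components of the $W_j$ are geometrically integral. The hypotheses for $j=0$ give $a_0<e_0$.

The morphism $\mu$ is an isomorphism over an open set $V\subset X_K$ whose complement has codimension at least two. Exceptional divisors have degree zero, so $E$ is semistable if and only if the reflexive extension of $E|_V$ to $X_K$ is. By Bertini's theorem and the restriction theorem \cite{MR,Fl}, for each large $m$ there is a non-empty open set $U$ of sections whose divisors $Y_{\ov K}$ have the following properties:
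\begin{itemize}
\item $Y_{\ov K}$ and $\mu^{-1}(Y_{\ov K})$ are smooth and connected, and $Y_{\ov K}\setminus V$ has codimension at least two in $Y_{\ov K}$;
\item the restriction of $E$ to $\mu^{-1}(Y_{\ov K})$ is semistable;
\item $Y_{\ov K}$ contains no component of any $W_j$.
\end{itemize}
Apply Theorem \ref{section} to $\ov H(-a_0)$, to this $U$, to the components of positive dimension of the $W_j$, and to a volume form $dV\ge|\delta(\ov E)\omega^{n-2}|$. We obtain $s$ over a field $K'$, and we pass to $O_{K'}$. In terms of the norm of $\ov H$, the function in (c) is $u=\frac1m\log\|s\|+a_0$. By (a), the cycles $Y=\zeros(s)$ and $Y'=\zeros(\mu^*s)$ are arithmetic varieties, and $Y'\to Y$ is a modification.

We claim that, for small $\epsilon$, the hypotheses hold on $Y$ for the numbers $a_{j+1}$ and the sets $W_{j+1}\cap Y$, where $0\le j\le n-3$. These sets have dimension at most $j$, and (1) is clear. By (b), a $j$-dimensional component of $W_{j+1}\cap Y$ is the whole intersection $\Gamma\cap Y$ for a $(j+1)$-dimensional component $\Gamma$ of $W_{j+1}$. By (a), the cycle $\zeros(s|_{\ov\Gamma})$ is a multiple of its closure. Computing the height of $\Gamma$ by means of $s$, we find
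\[
\hgt(\Gamma\cap Y)=\hgt(\Gamma)-a_0+\frac1{\deg\Gamma}\int_{\Gamma_\infty}u\,\omega^{j+1}\ge\hgt(\Gamma)-a_0-\epsilon.
\]
There are finitely many $\Gamma$, all fixed before $\epsilon$. So (2) holds on $Y$ for small $\epsilon$, as claimed.

In the same way,
\[
\hD(\ov E)=\frac1m\hD(\ov E|_{Y'})+a_0\Delta(E)-\int u\,\delta(\ov E)\,\omega^{n-2}.
\]
If $n\ge3$, then $\Delta(E|_{Y'})=m\Delta(E)$. Thus the induction hypothesis and (c) give, over $O_{K'}$,
\[
\hD(\ov E)\ge(a_0+\dots+a_{n-2})\Delta(E)-[K':\QQ]\,\epsilon.
\]
We divide by $[K':K]$ to return to $O_K$, and let $\epsilon$ tend to zero.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Define $b_0=\lambda_0$ and $b_j=\min\{\lambda_j,\,b_{j-1}+e_{j+1}\}$, so that $b_{n-2}=b$. For $\epsilon>0$, put $a_0=b_0-\epsilon$ and $a_j=b_j-b_{j-1}-\epsilon$. Then $a_j<e_{j+1}$, so there are sets $W_j$ satisfying (1) of Proposition \ref{ind}. Also $a_0+\dots+a_j<b_j\le\lambda_j$, which gives (2). Hence
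\[
\hD(\ov E)\ge\bigl(b-(n-1)\epsilon\bigr)\Delta(E).
\]
Letting $\epsilon\to0$, we get the inequality. Letting $\epsilon\to\infty$, we also recover Bogomolov's inequality $\Delta(E)\ge0$.

If equality holds for a bundle on $X$, then $h$ minimizes $\hD(E,\cdot)$. By \eqref{varE2}, the trace free part of $\Theta(h)\omega^{n-1}$ vanishes. This means that $h$ is weakly Einstein--Hermitian.
\end{proof}

\begin{proof}[Proof of Corollary A]
By \eqref{zhang}, the $j$-th term in the definition of $b$ satisfies
\begin{equation}\label{terms}
\lambda_j+\sum_{i=j+2}^{n-1}e_i\ \ge\ (e_0+\dots+e_{n-1})-e_{j+1}.
\end{equation}
Since $e_{j+1}\le e_{n-1}$, we get $b\ge e_0+\dots+e_{n-2}$.

Suppose that equality holds for a bundle on $X$. Then $h$ is weakly Einstein--Hermitian. So the measure $\nu=\delta(\ov E)\omega^{n-2}$ is non-negative, and it vanishes only if $(E_\infty,h)$ is projectively flat \cite[Chap.~IV, Theorem 4.7]{Ko}. Assume that its mass $\Delta(E)$ is positive.

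Since $e_0<e_n$, there is a proper closed set $W\subset X_\QQ$ with $\inf_{x\notin W}\hgt(x)>e_0$. Choose a conjugation invariant smooth function $0\le\chi\le1$ which vanishes on $W_\infty$ and satisfies
\[
(n-1)\int\chi\,\nu>(n-2)\Delta(E).
\]
For small $t>0$, $\ov H(-t\chi)$ is a polarization. It has the same $e_0$ as $\ov H$, and its other minima are smaller by at most $t$. The inequality just proved gives
\[
\hD(\ov E;\ov H(-t\chi))\ge\hD(\ov E;\ov H)-(n-2)t\Delta(E).
\]
But by \eqref{varH}, the left side is $\hD(\ov E;\ov H)-(n-1)t\int\chi\,\nu+O(t^2)$. For small $t$ this contradicts the choice of $\chi$.
\end{proof}

\section{Concentration along a subvariety}

In this section, we construct bundles whose discriminant is concentrated on a given subvariety.

\begin{lemma}\label{cut}
Let $\mu:X'\to X$ be a modification.
\begin{enumerate}
\item For a vector bundle $E$ on $X$, the infimum of $\hD$ over metrics on $E$ equals its infimum over metrics on $\mu^*E$.
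\item Let $D$ be a Cartier divisor on $X'$ whose support has image of codimension at least two in $X$. Let $g_D=-\log\|1_D\|$ for a metric on $\OO(D)$. There are functions $\rho_T$, independent of $D$, such that $\rho_Tg_D$ is again a Green function of $D$ and
\[
\lim_{T\to\infty}(D,\rho_Tg_D)^2\cdot\hc_1(\ov H)^{n-1}=\hc_1(\ov H)^{n-1}\cdot\mu_*(D^2).
\]
Here $\mu_*(D^2)$ is regarded as a cycle of codimension two supported on the image of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\subset X'_\infty$ be the exceptional divisor, and put $\mathcal D(f)=\int df\wedge d^cf\wedge\omega^{n-1}$. The form $\omega^{n-1}$ restricts to zero on $G$. So for a Green function $g'$ of a divisor supported on $G$, with Chern form $\theta'$, we have
\begin{equation}\label{green}
dd^cg'\wedge\omega^{n-1}=\theta'\wedge\omega^{n-1}
\end{equation}
as currents. Suppose that the divisor is effective. Test \eqref{green} against $\kappa(g')$, where $0\le\kappa'\le1$, $\kappa(t)=t$ for $t\le T$, and $\kappa$ is constant near $+\infty$. Letting $T\to\infty$, we see that $\mathcal D(g')<\infty$. By linearity, this holds without effectivity.

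Fix a Green function $g\ge1$ of $G$. Put $\rho_T=\rho(g/T)$, where $\rho$ is smooth and non-decreasing, vanishes on $(-\infty,1]$, and equals $1$ on $[2,\infty)$. Then $\mathcal D(\rho_T)=O(T^{-2})$. Since $|g'|\le Cg$, we also have
\[
\mathcal D(\rho_Tg')\le C'\int_{\{g\ge T\}}(dg'\wedge d^cg'+dg\wedge d^cg)\wedge\omega^{n-1}\longrightarrow0.
\]
Testing \eqref{green} against $(1-\rho_T)g'$ and passing to the limit, we get $\int g'\theta'\omega^{n-1}=-\mathcal D(g')$.

(1) Write a given metric on $\mu^*E$ as $h'=(\mu^*h)e^v$. The metric $h'e^{-\rho_Tv}$ agrees with $\mu^*h$ near $G$, so it comes from $X$. By \eqref{varE2}, its $\hD$ tends to that of $h'$. The opposite inequality is the projection formula.

(2) Computing with the section $1_D$, we find that the intersection number equals
\[
\bigl((D,\rho_Tg_D)\cdot\hc_1(\ov H)^{n-1}\bigm|D\bigr)-\mathcal D(\rho_Tg_D).
\]
Every component of $D$ is contracted by $\mu$. So the first term is $\hc_1(\ov H)^{n-1}\cdot\mu_*(D^2)$ by the projection formula. The second term tends to zero.
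\end{proof}

\begin{proposition}\label{conc}
Let $X$ be normal, $Z\subset X_\QQ$ a subvariety of codimension at least two, and $\mu:X'\to X$ a modification which is an isomorphism outside $\ov Z$. Let $E$ be a vector bundle on $X$ with trivial determinant. Let $\ov F$ be a semistable Hermitian vector bundle on $X'$ whose determinant is trivial as a Hermitian line bundle. Suppose that there is a surjection $\mu^*E\to F(D_0)$, where $D_0$ is a Cartier divisor supported over $\ov Z$, and that its kernel is trivial over $X\setminus\ov Z$. Then $E$ is semistable and
\[
\inf_h\hD(E,h)\le\hD(\ov F)+\bigl(\Delta(E)-\Delta(F)\bigr)\hgt(Z).
\]
If $Z$ has codimension at least three, then $\Delta(E)=\Delta(F)$.
\end{proposition}

\begin{proof}
Outside $Z$, the bundle $E$ is an extension of semistable bundles of degree zero. So it is semistable.

The trivialization of the kernel gives a section of its flag bundle over $X\setminus\ov Z$. Replace $X'$ by the closure of this section, and resolve the generic fiber by blowing up centers over $\ov Z$. Then $\mu^*E$ has a filtration with quotients $\OO(D_1),\dots,\OO(D_l),F(D_0)$, where all $D_i$ are supported over $\ov Z$. Let $r_0$ be the rank of $F$, and $r_i=1$ for $i>0$. Taking determinants, we see that $\sum r_iD_i$ is the divisor of a unit on $X\setminus\ov Z$. Since $X$ is normal, it is zero.

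Choose Green functions $g_i$ with $\sum r_ig_i=0$, and put $\ov D_i=(D_i,\rho_Tg_i)$. The orthogonal sum of the quotients has $\hc_1=0$, and its $\hD$ is
\[
\hD(\ov F)-\frac12\sum r_i\,\ov D_i^{\,2}\cdot\hc_1(\ov H)^{n-1}.
\]
The cycle $-\frac12\sum r_i\mu_*(D_i^2)$ is a multiple $c\ov Z$, with $c=0$ if the codimension of $Z$ is at least three. The same computation on $X'_\infty$ gives $c\deg Z=\Delta(E)-\Delta(F)$. We conclude by Lemmas \ref{filt} and \ref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) For $j\le n-3$, the right side of \eqref{terms} is at least $e^*$. The remaining term in the definition of $b$ is $\lambda_{n-2}$. Thus $\min\{\lambda_{n-2},e^*\}\le b\le\beta$.

Let $Z\subset X_\QQ$ have codimension two. Blow up $\ov Z$, resolve the generic fiber, and let $D$ be the pull-back of the exceptional divisor. Then $\mu_*(D^2)=-\ov Z$. The bundle $E=\OO(D)\oplus\OO(-D)$ is semistable, and $\Delta(E)=\deg Z$. By (2) of Lemma \ref{cut}, it has metrics for which $\hD$ tends to $\deg Z\cdot\hgt(Z)$. Hence $\beta\le\hgt(Z)$.

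(2) The equality $\beta=e_0$ follows from (1). For regular $X$, we use Serre's construction. Let $Z$ be a closed point of $X_\QQ$, let $I$ be the ideal of $\ov Z$, and define $I_k$ by $\OO/I_k=(\OO/I^k)/(\ZZ\text{-torsion})$. Then $\OO/I_k$ is Cohen--Macaulay of codimension two, so $I_k$ has local projective dimension at most one. Since $I_k/I^k$ has finite length,
\[
M_k:=\sExt^1(I_k,\OO)=\sExt^2(\OO/I^k,\OO).
\]
Thus $M=\varinjlim M_k$ is the local cohomology sheaf $\mathcal H^2_{\ov Z}(\OO)$. By the Hartshorne--Lichtenbaum theorem \cite[Theorem 3.1]{Ha}, $\mathcal H^3_{\ov Z}$ vanishes for a curve $\ov Z$ in a regular scheme of dimension three. So $\mathcal H^2_{\ov Z}$ is right exact, and $M/IM=\mathcal H^2_{\ov Z}(\OO/I)=0$.

We have exact sequences, compatible as $k$ varies,
\[
\operatorname{Ext}^1(I_k,\OO)\longrightarrow H^0(X,M_k)\longrightarrow H^2(X,\OO).
\]
The images in the finitely generated group $H^2(X,\OO)$ are constant from some $k_0$ on. So for $k\ge k_0$, the group $H^0(X,M_k)$ is the sum of the images of $\operatorname{Ext}^1(I_k,\OO)$ and of $H^0(X,M_{k_0})$. Since $M=IM$, the sheaf $M_{k_0}$ maps into $IM_k$ for large $k$. The support of $M_k$ is affine, so by Nakayama's lemma $M_k$ is generated by finitely many global extension classes. They define
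\[
0\to\OO^{\oplus l}\to E\to I_k\to0
\]
with $\sExt^1(E,\OO)=0$. Hence $E$ is locally free, with trivial determinant and $\Delta(E)>0$. Proposition \ref{conc}, applied to the blowing-up of $I_k$ and $F=\OO$, shows that $E$ is semistable and $\inf_h\hD(E,h)\le\hgt(Z)\Delta(E)$. Taking the infimum over $Z$ completes the proof.
\end{proof}

\section{Fubini--Study metric}

We describe a metric on $\OO(1)$ over $\PP^n(\CC)$ by its weight $\phi$, the function on $\CC^{n+1}\setminus\{0\}$ with $\|x_i\|=|x_i|e^{-\phi}$. We call $\phi$ a K\"ahler weight if $\omega_\phi=dd^c\phi$ is a K\"ahler form. The Fubini--Study weight is $\phi_0=\frac12\log\sum|x_i|^2$, with form $\omega_0$.

We compare $\phi_0$ with the continuous plurisubharmonic weights
\[
\phi_\xi=\frac12\log\max_i\frac{|x_i|^2}{\xi_i},\qquad\omega_\xi=dd^c\phi_\xi.
\]
Here $\xi_0,\dots,\xi_n$ are independent exponential random variables of mean one. We write $\EE$ for expectation, so that $\EE(-\log\xi_i)$ is Euler's constant $\gamma$. The powers of $\omega_\xi$ are taken in the sense of \cite{BT}. They are examples of the tropical currents of \cite{Ba}.

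\begin{lemma}\label{crofton}
Let $X'$ be a modification of $\PP^n_\ZZ$, and $\alpha$ a smooth $(n-k,n-k)$-form on $X'_\infty$. Then
\[
\EE\int(\phi_\xi-\phi_0)\,\omega_\xi^k\,\alpha=\frac12\Bigl(\gamma-\sum_{i=1}^k\frac1i\Bigr)\int\omega_0^k\,\alpha.
\]
\end{lemma}

\begin{proof}
The currents $\omega_\xi^k$ have bounded mass and do not charge proper analytic subsets, and $\sup|\phi_\xi-\phi_0|$ has finite expectation. So it suffices to compute on the open set where $\mu$ is an isomorphism and all $x_i\ne0$.

Put $t_i=\log|x_i|^2$ and $p_i=|x_i|^2/\sum_j|x_j|^2$. For $J\subset\{0,\dots,n\}$ with $k+1$ elements, choose $j_0\in J$ and set
\[
p_J=\prod_{j\in J}p_j,\qquad\Omega_J=\bigwedge_{j\in J\setminus\{j_0\}}\tfrac12\,d(t_j-t_{j_0})\wedge d^c(t_j-t_{j_0}).
\]
Expanding $(\frac12\sum p_i\,dt_i\wedge d^ct_i)^{k+1}$ and contracting with the Euler vector field and its conjugate, we get
\begin{equation}\label{FS}
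\omega_0^k=k!\sum_Jp_J\,\Omega_J.
\end{equation}

Let $v_i=t_i-\log\xi_i$. For the weight $\phi_{\xi,q}=\frac1{2q}\log\sum e^{qv_i}$, the same computation shows that the coefficient of $\Omega_J$ in $(dd^c\phi_{\xi,q})^k$ is
\[
\Biggl(\frac{\sum_{j\in J}e^{qv_j}}{\sum_ie^{qv_i}}\Biggr)^{k+1}\cdot\frac{k!\,q^k\prod_{j\in J}e^{qv_j}}{\bigl(\sum_{j\in J}e^{qv_j}\bigr)^{k+1}}.
\]
As $q\to\infty$, the second factor is an approximate identity in the $k$ variables $v_j-v_{j_0}$, and $\phi_{\xi,q}\to\phi_\xi$ uniformly. Hence
\[
\omega_\xi^k=\sum_J\mathbf 1_{\{v_i<v_{j_0}\text{ for all }i\notin J\}}\prod_{j\in J\setminus\{j_0\}}\delta_0(v_j-v_{j_0})\;\Omega_J.
\]

Normalize $\sum|x_i|^2=1$. Then the $e^{-v_i}$ are independent exponential variables with rates $p_i$, and $\phi_\xi-\phi_0=\frac12\max v_i$. Writing $w=e^{-v_{j_0}}$, we see that the expected coefficient of $\Omega_J$ in $(\phi_\xi-\phi_0)\omega_\xi^k$ is
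\[
-\frac12\int_0^\infty\log w\prod_{j\in J}\bigl(p_jwe^{-p_jw}\bigr)\prod_{i\notin J}e^{-p_iw}\,\frac{dw}w=-\frac{p_J}2\int_0^\infty w^ke^{-w}\log w\,dw.
\]
The last integral is $k!\,(\sum_{i=1}^k1/i-\gamma)$. Comparing with \eqref{FS}, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\ov E$ be semistable, and write $I(\phi)=\hD(\ov E;\phi)$. Formula \eqref{varH} extends $I$ to continuous plurisubharmonic weights, and the extension is continuous for uniform convergence \cite{BT}. Summing Lemma \ref{crofton} over $0\le k\le n-2$, we get
\begin{equation}\label{mean}
\EE\,I(\phi_\xi)=I(\phi_0)+\Bigl(\frac{n-1}2\gamma-\sigma_{n-2}\Bigr)\Delta(E).
\end{equation}

Now take independent samples $\xi^{(1)},\dots,\xi^{(L)}$ and a totally real field $K$ of degree $L$. On $\PP^n_{O_K}$, we use the weight $\phi_{\xi^{(l)}}$ at the $l$-th real place. There $\|x_i\|^2\le\xi_i^{(l)}$. So a point with $x_i\ne0$ has height at least $-\frac1{2L}\sum_l\log\xi_i^{(l)}$. Each $\phi_\xi$ is the uniform limit of the K\"ahler weights $(1-\frac1q)\phi_{\xi,q}+\frac1q\phi_0$, with $q$ an integer. Hence Corollary A over $O_K$ gives
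\[
\frac1L\sum_{l=1}^LI(\phi_{\xi^{(l)}})\ge(n-1)\min_i\Bigl\{-\frac1{2L}\sum_{l=1}^L\log\xi_i^{(l)}\Bigr\}\,\Delta(E).
\]
By the law of large numbers, $\EE\,I(\phi_\xi)\ge\frac{n-1}2\gamma\,\Delta(E)$. Together with \eqref{mean}, this yields $\beta\ge\sigma_{n-2}$.

The linear space $Z=\{x_0=x_1=0\}$ has height $\sigma_{n-2}$ \cite[\S3.3]{BGS}. So Theorem B gives $\beta=\lambda_{n-2}=\sigma_{n-2}$. Finally, let
\[
E=\Coker\Bigl(\OO(-2)\xrightarrow{(x_0,\,x_1,\,x_2^2,\dots,x_n^2)}\OO(-1)^{\oplus2}\oplus\OO^{\oplus(n-1)}\Bigr).
\]
This is a vector bundle of rank $n$ on $\PP^n_\ZZ$. It is an extension of the ideal of $\ov Z$ by a trivial bundle, and $\Delta(E)=1$. By Proposition \ref{conc}, it is semistable and $\inf_h\hD(E,h)\le\sigma_{n-2}$.
\end{proof}

\section{Counterexample}

Let $n\ge3$. We write the coordinates of $\PP^n_\ZZ$ as $(x,t)$, where $x=(x_0,x_1,x_2)$ and $t=(t_1,\dots,t_{n-2})$. Let $\mu:X'\to\PP^n_\ZZ$ be the blowing-up of $\Lambda=\{x=0\}$, with exceptional divisor $G$. Let $\pi:X'\to\PP^2_\ZZ$ be the projection, whose fibers are linear spaces $\PP^{n-2}$. We denote by $\theta$ the Fubini--Study form of $\PP^2$, and also its pull-back to $X'_\infty$.

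The idea is to choose the polarization so that the fibers of $\pi$ control $\lambda_{n-2}$. A fiber lies over the same point of $\PP^2$ at every distance from $\Lambda$. The metric of a vector bundle, on the other hand, can adapt itself to each distance separately.

On $\PP^2_\ZZ$, put $Q=\OO^{\oplus3}/\OO(-1)$ and $F_0=(\Sym^2Q)(-1)$. There is an exact sequence
\[
0\to\OO(-2)^{\oplus3}\xrightarrow{\ x\ }\OO(-1)^{\oplus6}\to F_0\to0,
\]
where the first map is multiplication by $x$ in the symmetric algebra. The bundle $F_0$ is $SL_3$-equivariant, has trivial determinant, and has $c_2=3$. It is semistable because $Q$ is. Let $h_0$ be the $SU(3)$-invariant metric with trivial determinant. By invariance, $\delta(F_0,h_0)=3\theta^2$.

The bundle $F=\pi^*F_0$ is semistable, since its restriction to a general plane is $F_0$, and $\Delta(F)=3$. We write $h_0$ also for $\pi^*h_0$. All metrics on $F_0$ and $F$ below have trivial determinant. Put
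\[
E=\Coker\Bigl(\OO(-2)^{\oplus3}\xrightarrow{(x,\,t_1^2,\dots,t_{n-2}^2)}\OO(-1)^{\oplus6}\oplus\OO^{\oplus3(n-2)}\Bigr).
\]
This is a vector bundle on $\PP^n_\ZZ$ with trivial determinant. There is a surjection $\mu^*E\to F(-G)$ whose kernel is trivial outside $G$. By Proposition \ref{conc}, $E$ is semistable, $\Delta(E)=3$, and for every K\"ahler weight $\phi$ and every $h$,
\begin{equation}\label{EF}
\inf_{h'}\hD(E,h';\phi)\le\hD(F,h;\phi).
\end{equation}

For a K\"ahler weight $\phi$, define a form on $X'_\infty$ and a function on $\PP^2(\CC)$ by
\[
\eta_\phi=(\phi-\phi_0)\sum_{i=0}^{n-2}\omega_\phi^i\,\omega_0^{n-2-i},\qquad u_\phi(y)=\int_{\pi^{-1}(y)}\eta_\phi.
\]
With $\hD_0=\hD(F,h_0;\phi_0)$, formula \eqref{varH} reads
\begin{equation}\label{pull}
\hD(F,h_0;\phi)=\hD_0+3\int_{\PP^2}u_\phi\,\theta^2.
\end{equation}
The map $T_M(x,t)=(e^Mx,t)$ acts on $X'_\infty$ over $\PP^2$, and hence on $F$. We put $\phi^M=\phi\circ T_M$.

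\begin{lemma}\label{scale}
Let $\phi$ be a K\"ahler weight and $h$ a metric on $F$.
\begin{enumerate}
\item $\hD(F,T_M^*h;\phi^M)=\hD(F,h;\phi)+3M$.
\item $\lambda_{n-2}(\phi^M)\ge M+\min u_\phi-1$ for all large $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{varH} and \eqref{varE}, the difference of the values of $\hD$ at two pairs $(h,\phi)$ does not change when both pairs are pulled back by $T_M$. So we may assume $(h,\phi)=(h_0,\phi_0)$. The derivative of $u_{\phi_0^M}$ in $M$ is $n-1$ times the Fubini--Study mean of $|z_0|^2/\sum|z_i|^2$ on $\PP^{n-2}$, and so it is $1$. Hence $u_{\phi_0^M}=M$, and we apply \eqref{pull}.

(2) Let $Z\subset\PP^n_\QQ$ have dimension $n-2$. It is not contained in $\Lambda$. Let $Z'$ be the strict transform of $\ov Z$, and put $q(Z)=\int_{Z'_\infty}\theta\,\omega_0^{n-3}\ge0$.

For $M\ge0$, consider $\ov L=\mu^*(\OO(1),\phi_0^M)$ and $\ov P=\pi^*(\OO(1),\log|x|)$. Both are semipositive and generated by sections of norm at most $1$. The canonical section of $\OO(G)=\ov L-\ov P(M)$ has norm at most $1$ and does not vanish on $Z'$. Therefore, on $Z'$,
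\[
\ov L^{\,n-1}\ge M\deg Z+\ov P\cdot\ov L^{\,n-2},\qquad
\ov P\cdot\ov L^{\,n-2}\ge\ov P\cdot\ov P(M)\cdot\ov L^{\,n-3}\ge Mq(Z).
\]
Changing the weight from $\phi_0^M$ to $\phi^M$, we get
\begin{equation}\label{htM}
\deg Z\cdot\hgt_{\phi^M}(Z)\ge M\deg Z+Mq(Z)+\int_{T_M(Z'_\infty)}\eta_\phi.
\end{equation}

Solving the Poisson equation on the fibers of $\pi$, we find a smooth function $v$ such that
\[
\eta'=\eta_\phi-u_\phi\,\omega_0^{n-2}-dd^cv\wedge\omega_0^{n-3}
\]
restricts to zero on every fiber. The form $\kappa=\omega_0+\theta$ is K\"ahler on $X'_\infty$. On a complex tangent $(n-2)$-plane, $\theta\kappa^{n-3}$ is positive unless the plane is tangent to a fiber. In that case it is zero, while $\eta'+\omega_0^{n-2}$ is positive. The Grassmann bundle is compact, so there is $C>0$ such that $\eta'+\omega_0^{n-2}+C\theta\kappa^{n-3}$ is non-negative on all these planes.

Since $[\omega_0]-[\theta]=[G]$ and $Z'\not\subset G$, we have $\int_{Z'_\infty}\theta\kappa^{n-3}\le2^{n-3}q(Z)$. The cycles $T_M(Z'_\infty)$ and $Z'_\infty$ are homologous. By Stokes' theorem, it follows that
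\[
\int_{T_M(Z'_\infty)}\eta_\phi\ge(\min u_\phi-1)\deg Z-2^{n-3}Cq(Z).
\]
Here $C$ depends on neither $Z$ nor $M$. Thus \eqref{htM} gives (2) for $M\ge2^{n-3}C$.
\end{proof}

\begin{lemma}\label{neck}
The quantity $3\min u_\phi-\hD(F,h;\phi)$ is not bounded above, as $\phi$ runs over K\"ahler weights and $h$ over metrics on $F$.
\end{lemma}

\begin{proof}
\emph{Step 1: an identity on $\PP^2$.} For $g\in SL_3(\RR)$, put $\psi_g=\log(|gx|/|x|)$, and let
\[
c(g)=3\int_{\PP^2}\psi_g\,\theta^2+\int_{\PP^2}\widetilde\delta(g^*h_0,h_0)\wedge g^*\theta.
\]
By \eqref{varH} and \eqref{varE}, this is the change of $\hD$ on $\PP^2_\ZZ$ when the pair $(h_0,\log|x|)$ is pulled back by $g$. Such differences are invariant under simultaneous pull-back, so $c$ is a homomorphism $SL_3(\RR)\to\RR$. Hence $c=0$.

\emph{Step 2: a path in $SL_3(\RR)$.} Consider the probability measure
\[
d\nu(s)=(n-1)(n-2)\,s(1-s)^{n-3}\,ds
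\]
on $[0,1]$. We claim that, for any $A$, there is a smooth path $g_s$, equal to the identity outside a compact subset of $(1/4,3/4)$, such that
\[
\Psi:=\int_0^1\psi_{g_s}\,d\nu(s)\ge A\quad\text{on }\PP^2(\CC).
\]
Take four real linear forms $\ell_j$ of norm one, any three of which are independent. Let $k_j\in SO(3)$ have first row $\ell_j$, and put $\gamma_j=\operatorname{diag}(e^{2T},e^{-T},e^{-T})k_j$ with $T>0$. We always have $\psi_{\gamma_j}\ge-T$. At each point, the second largest of the numbers $|\ell_j(x)|/|x|$ is at least a fixed constant $e^{-C}$. So $\psi_{\gamma_j}\ge2T-C$ for at least two indices, and $\sum_j\psi_{\gamma_j}\ge2T-2C$.

Let $g_s=\gamma_j$ on four fixed disjoint closed intervals in $(1/4,3/4)$ of equal measure, and $g_s=1$ elsewhere. For large $T$, this gives $\Psi\ge A+1$. Since $SL_3(\RR)$ is connected, we can smooth the path on very short intervals, and the claim follows.

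\emph{Step 3: a long neck.} Put $\tau=\log(|x|/|t|)$ and $\theta'=dd^c\log|t|$. For large $R$, choose a smooth function $f_R$ with $f_R''>0$ such that
\[
f_R'(\tau)=\frac\tau R\ \text{ on }\Bigl[\frac R4,\frac{3R}4\Bigr],\qquad f_R'(\tau)=\frac{e^{2\tau}}{1+e^{2\tau}}\ \text{ for large }|\tau|.
\]
The weight $\varphi_R=\log|t|+f_R(\tau)$ differs from $\phi_0$ by constants near $\{x=0\}$ and near $\{t=0\}$. Elsewhere its form is
\[
f_R'\,\theta+(1-f_R')\,\theta'+f_R''\,d\tau\wedge d^c\tau.
\]
So it is a K\"ahler weight. It is $U(3)$-invariant, and hence $u_{\varphi_R}$ is a constant $c_R$.

Put $s=\tau/R$. On the neck $\{1/4\le s\le3/4\}$, we define
\[
\phi=\varphi_R+s\,\psi_{g_s},\qquad h=g_s^*h_0,
\]
and we extend these by $\varphi_R$ and $h_0$.

The neck is a bundle of annuli over $\PP^2\times\PP^{n-3}$. The form $\zeta=R^{-1}d\tau\wedge d^c\tau$ restricts on each annulus to the product of $ds$ and the angular measure of mass one. We measure forms by the metric $\theta+\theta'+\zeta$. For this metric, the volume of the neck is independent of $R$, while $ds=O(R^{-1/2})$ and $dd^cs=O(R^{-1})$. The function $s\psi_{g_s}$ is a fixed smooth function on $\PP^2\times[1/4,3/4]$, and locally the same holds for the matrix of $h$. Therefore
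\begin{align*}
\omega_\phi&=s\,g_s^*\theta+(1-s)\theta'+\zeta+O(R^{-1/2}),\\
\widetilde\delta(h,h_0)&=\widetilde\delta(g_s^*h_0,h_0)+O(R^{-1/2}),
\end{align*}
where $g_s^*\theta$ and $\widetilde\delta(g_s^*h_0,h_0)$ are computed on $\PP^2$ with $s$ held fixed. In particular, $\phi$ is a K\"ahler weight for large $R$.

Now let $R\to\infty$. Uniformly in $y$,
\[
u_\phi(y)-c_R=\int_{\pi^{-1}(y)}s\,\psi_{g_s}\sum_{i=0}^{n-2}\omega_\phi^i\,\omega_{\varphi_R}^{n-2-i}\longrightarrow\Psi(y).
\]
Similarly,
\[
\int\widetilde\delta(h,h_0)\,\omega_\phi^{n-1}\longrightarrow\int_0^1\Bigl(\int_{\PP^2}\widetilde\delta(g_s^*h_0,h_0)\wedge g_s^*\theta\Bigr)d\nu(s).
\]
Combining these limits with \eqref{varE}, \eqref{pull} and Step 1, we get
\[
\hD(F,h;\phi)-3c_R\longrightarrow\hD_0+\int_0^1c(g_s)\,d\nu(s)=\hD_0.
\]
Hence $3\min u_\phi-\hD(F,h;\phi)$ tends to $3\min\Psi-\hD_0\ge3A-\hD_0$. Since $A$ is arbitrary, the lemma is proved.
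\end{proof}

\begin{proof}[Proof of Theorem D]
Let $A>0$. By Lemmas \ref{scale} and \ref{neck} and by \eqref{EF}, there are a K\"ahler weight $\phi^M$ and a metric $h'$ on $E$ such that
\[
\frac{\hD(E,h';\phi^M)}{\Delta(E)}<\lambda_{n-2}(\phi^M)-A.
\]
Thus $\lambda_{n-2}-\beta>A$. Adding a constant $a$ to the weight adds $(n-1)a$ to both sides. For a suitable $a$ we have $\lambda_{n-2}=A$, and then $\hD(E,h')<0$.
\end{proof}

\end{document}
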